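\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Graph extensions with a fixed quotient]{A complete classification
of graph extensions\\ with a fixed ideal and quotient}
\author{Claude}
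\date{Autonomous unpublished manuscript}

\begin{abstract}
We fix countable directed graphs $G$ and $H$, and study the graphs $E$
formed by adding edges from $G$ to $H$; when $H$ has no edges, this
amounts to adding sinks to $G$. We give a necessary and sufficient
condition for two of the algebras $C^*(E)$ to be equivalent in the strong
sense of Raeburn, Tomforde and Williams, in which $C^*(G)$ and $C^*(H)$ are
held fixed. The difference of the Wojciech vectors must have the form
$(I-A_G)k$, for a vector $k$ which also accounts for the difference between
the numbers of paths from $G$ into $H$. The graphs $G$ and $H$ are arbitrary,
and the extensions need be neither essential nor full.
\end{abstract}

\maketitle

Adding a sink to a directed graph $G$ gives a graph $E$ whose $C^*$-algebra
is an extension of $C^*(G)$ by an algebra of compact operators. Raeburn,
Tomforde and Williams \cite{RTW} compared such extensions by means of
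\emph{$C^*(G)$-embeddings}. These are isomorphisms onto full corners which
fix the projections at the added sinks and induce the identity on $C^*(G)$.
Their invariant is the Wojciech vector $W_E$, which records how the sink is
attached. For a finite transitive graph $G$ with vertex matrix $A_G$, they
showed that if $W_E-W_F\in\im(A_G-I)$, then the algebra of a third extension
embeds in both $C^*(E)$ and $C^*(F)$, and they proved the converse when
$\ker(A_G^t-I)=0$. For $n$ sinks they gave a sufficient condition, valid for
essential extensions with finitely many boundary vertices
\cite[Theorem~4.1]{RTW}. Tomforde then used his calculation of $\Ext$
\cite{T1} to find necessary and sufficient conditions for one sink and a
row-finite graph $G$. He assumed either that the extensions are essential and
$G$ satisfies Condition~(L), or that $G$ satisfies Condition~(K) (see
\cite{T2}, especially Theorem~5.16).

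Here we solve the problem in general. We first state the result for
row-finite graphs obtained by attaching a countable set $S$ of sinks directly
to vertices of $G$ which are not sinks. For $w\in G^0$ and $v\in S$, let
$W_E(w,v)\in\N$ be the number of edges from $w$ to $v$, and let
$N_E(w,v)\in\N\cup\{\infty\}$ be the number of paths.

\begin{theorem*}
Let $E$ and $F$ be two such extensions of a row-finite graph $G$. There is a
third extension $D$ such that $C^*(D)$ is $C^*(G)$-embeddable in both $C^*(E)$
and $C^*(F)$ if and only if there is a $G^0\times S$ integer matrix $k$, with
finitely many nonzero entries in each row, such that
\[
W_E-W_F=(I-A_G)k\quad\text{and}\quad N_E=N_F+k .
\]
\end{theorem*}

The same two equations give the classification when the set of sinks is
replaced by an arbitrary graph $H$, and this is our main theorem
(Theorem~\ref{main}). Paths are then counted in the graph monoid of $H$, and
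$k(w)$ lies in $K_0$ of the ideal of $C^*(H)$ which can be reached from $w$.
Infinite emitters in $G$ are also allowed, and the equations are then read in a
desingularisation. We also decide when there is an isomorphism of $C^*(F)$
onto $C^*(E)$ which fixes $C^*(G)$ and $C^*(H)$ and, in the case of sinks, when
one given algebra embeds in the other. Infinitely many sinks cannot be treated
one at a time: in Example~\ref{infex} the graph $G$ is transitive and every
finite set of sinks gives isomorphic extensions, but the whole set gives
inequivalent ones.

The known classifications of nonsimple graph algebras allow the ideal and the
quotient to move. Those in \cite{ET,ERR} rest on absorption theorems for full
extensions, that in \cite{ERRS} concerns graphs with finitely many vertices,
and that in \cite{BM} is up to homotopy equivalence. We use no absorption
theorem. Instead we rewire the space of paths from $G$ into $H$, so that, as in
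\cite{RTW}, the embeddings come from combinatorial constructions.

In \S\ref{prelim} we define path spaces and our invariant. The main work is in
\S\ref{paths}, where we convert a solution $k$ into an approximate conjugacy of
path spaces. In \S\ref{general} we use this to construct embeddings, and in
\S\ref{sinks} we specialise to sinks. The necessity of our conditions is proved
in \S\ref{kthy}, whose arguments depend only on \S\ref{prelim}.

\section{Extensions and their path spaces}\label{prelim}

All graphs are countable, and may have sinks, sources and infinite emitters. A
vertex is \emph{regular} if it emits a finite nonzero number of edges. A
\emph{loop} is a closed path of positive length, and $w\geq u$ means that there
is a path from $w$ to $u$. Our conventions for graph algebras are those of
\cite{RTW,BHRS}, so that $s_e^*s_e=p_{r(e)}$. Throughout, $G$ and $H$ are fixed
nonempty graphs and $B:=C^*(H)$.

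\begin{definition}
An \emph{$H$-extension} of $G$ is a graph $E$ obtained from the disjoint union
of $G$ and $H$ by adding \emph{boundary edges} from $G^0$ to $H^0$, in such a
way that a vertex of $G$ is regular in $E$ if and only if it is regular in $G$.
The extension is \emph{row-finite} if each $w\in G^0$ emits finitely many edges
in $E$; this places no restriction on $H$.
\end{definition}

The condition on regular vertices says that the hereditary set $H^0$ is
saturated and has no breaking vertices. Hence there is a canonical surjection
$\pi_E:C^*(E)\to C^*(G)$, and $B$ is the full corner of $\ker\pi_E$ determined by
$\sum_{v\in H^0}p_v$ (see \cite[\S3]{BHRS}). Thus $\ker\pi_E$ is the algebra of
compact operators on the Hilbert $B$-module $\X^E:=\overline{C^*(E)B}$.

\begin{definition}
A \emph{$C^*(G)$-embedding} is an isomorphism $\phi$ of $C^*(F)$ onto a full
corner in $C^*(E)$ such that $\phi|_B=\id$ and $\pi_E\circ\phi=\pi_F$. If it is
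onto $C^*(E)$, it is a \emph{$C^*(G)$-isomorphism}. A \emph{stable
$C^*(G)$-isomorphism} is an isomorphism $C^*(F)\otimes\K\to C^*(E)\otimes\K$
which is the identity on $B\otimes e_{00}$ and induces the identity on
$C^*(G)\otimes\K$.
\end{definition}

When $H$ consists of $n$ vertices and no edges, the first two notions are those
of \cite{RTW}.

Let $\partial H$ be the space of paths in $H$ which are infinite or end at a
vertex which is not regular \cite{We}. It has a countable basis of compact open
sets. The set $Z(\mu)$ of paths beginning with $\mu$ is compact and open, and
$C_0(\partial H)\subset B$ with $1_{Z(\mu)}=s_\mu s_\mu^*$. An \emph{$H$-space}
is a countable disjoint union of open subsets of $\partial H$. An \emph{$H$-map}
between $H$-spaces is a map given locally by prefix replacements
$\mu x\mapsto\nu x$. We regard the locally constant function $|\nu|-|\mu|$ as
part of the map, as in the graph groupoid. Every $H$-map is a local
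homeomorphism, and we call the bijective ones \emph{isomorphisms}. A \emph{copy}
of a compact $H$-space is a compact open set isomorphic to it.

If we partition an $H$-space $Y$ into compact open sets $K_i\subset\partial H$,
we obtain a Hilbert $B$-module $\X(Y):=\bigoplus_i1_{K_i}B$, which does not depend
on the partition. Isomorphisms induce unitaries in a functorial way, with
$\mu x\mapsto\nu x$ acting as $s_\nu s_\mu^*$. A clopen subset of $Y$ gives a
projection on $\X(Y)$, which is a compact operator if the subset is compact.

Let $M$ be the monoid of isomorphism classes $[K]$ of compact $H$-spaces under
disjoint union, and write $x\leq y$ if $y\in x+M$. We write $\mathcal V(B)$ for
the Murray--von Neumann monoid of $B$. The next lemma collects known facts from
\cite{AMP,Br}.

\begin{lemma}\label{monoid}
\textnormal{(a)} The map $[K]\mapsto[\X(K)]$ is an isomorphism of $M$ onto
$\mathcal V(B)$.

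\textnormal{(b)} \textnormal{(Separativity)} If $x+z=y+z$, and $z\leq nx$ and
$z\leq ny$ for some $n$, then $x=y$.

\textnormal{(c)} If $x+y=x+z$ and $x\leq z$, then $y\leq z$.
\end{lemma}

\begin{proof}
Desingularising $H$ as in \cite{DT} makes $B$ a full corner in the new graph
algebra. It makes $\partial H$ a clopen subset of the new path space which has
the same prefix replacements and contains a path tail equivalent to any given
one. So it changes neither $\mathcal V(B)$ nor $M$, and we may assume that $H$ is
row-finite. Then $v\mapsto[Z(v)]$ defines a surjection of the graph monoid $M_H$
onto $M$, and the composite $M_H\to\mathcal V(B)$ is an isomorphism by
\cite[Theorem~7.1]{AMP}. This gives (a) and $M\cong M_H$, and (b) is proved for
$M_H$ in \cite[\S6]{AMP}.

By \cite[Lemma~3.4 and Proposition~4.4]{AMP}, $M_H$ is a direct limit of finitely
generated refinement monoids, so it is enough to prove (c) in such a monoid.
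Start with $(x_0,y_0,z_0)=(x,y,z)$, and repeatedly refine $x_i+y_i=x_i+z_i$ to get
\[
x_i=x_{i+1}+y_{i+1}=x_{i+1}+z_{i+1},\qquad y_i=d_i+y_{i+1},\qquad z_i=d_i+z_{i+1}.
\]
By Dickson's lemma there are $i<j$ with $x_i\leq x_j$. Then
$x_{i+1}+y_{i+1}\leq x_{i+1}$, and since $x_{i+1}\leq z$ we have $z+y_{i+1}\leq z$.
Thus $y=d_0+\dots+d_i+y_{i+1}\leq z+y_{i+1}\leq z$.
\end{proof}

The \emph{tail class} of a point in an $H$-space is the tail equivalence class of
the underlying path. Tail classes are preserved by $H$-maps, and points in the
same class have isomorphic neighbourhoods. Let $J(Y)$ be the order ideal of $M$
generated by the compact open subsets of $Y$. By compactness, $[K]\in J(Y)$ if and
only if every tail class which meets $K$ meets $Y$, and then $K$ can be cut into
finitely many compact open sets, each of which has a copy in $Y$.

Let $\Gamma(Y)$ be the Grothendieck group of $J(Y)$, and let $B_Y$ be the ideal of
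$B$ generated by the projections $1_{K_i}$ above. Lemma~\ref{monoid}(a) gives
$J(Y)=\mathcal V(B_Y)$. Since $B_Y$ is Morita equivalent to $\K(\X(Y))$, which has
an approximate identity of projections, we have $\Gamma(Y)=K_0(B_Y)$.

A \emph{near isomorphism} $\theta:Y\dashrightarrow Y'$ is an isomorphism
$Y\setminus b\to Y'\setminus a$, where $a$ and $b$ are compact and open; the
terminology is modelled on that for near actions \cite{Co}. Its \emph{index} is
$[a]-[b]$, computed in $\Gamma(Y\sqcup Y')$ or in the group of a larger order ideal.
We write $\theta\doteq\theta'$ if the two maps agree outside a compact set, and they
then have the same index. The index is additive for composites and finite
disjoint unions.

\begin{lemma}\label{indexzero}
If $J(Y)=J(Y')$ and $\theta:Y\dashrightarrow Y'$ has index $0$ in $\Gamma(Y)$, then
$\theta\doteq\Theta$ for some isomorphism $\Theta:Y\to Y'$.
\end{lemma}

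\begin{proof}
We have $[a]+z=[b]+z$ for some $z\in J(Y)$. Restricting $\theta$ adds the same class
to $[a]$ and $[b]$, and in this way we can arrange that $z\in J(a)\cap J(b)$. Then
$a\cong b$ by separativity.
\end{proof}

Now let $E$ be an $H$-extension of $G$. For each finite path $\beta$ whose last edge
is a boundary edge, we form the \emph{cell}
$\{\beta x:x\in Z(r(\beta))\}\cong Z(r(\beta))$, and say that its points have
\emph{depth} $|\beta|$. The \emph{path space} $X^E$ is the disjoint union of the cells,
and $X^E_w$ is the union of those with $s(\beta)=w$. Deleting the first edge gives
an $H$-map $\sigma:X^E\to X^E\sqcup\partial H$. For $e\in G^1$, the map $x\mapsto ex$
is an isomorphism of $X^E_{r(e)}$ onto a clopen subset of $X^E_{s(e)}$. We have
\[
\X^E=B\oplus\bigoplus_\beta s_\beta B=\X(\partial H\sqcup X^E),\qquad
p_w\X^E=\X(X^E_w)\quad(w\in G^0),
\]
and $s_e$ acts by $x\mapsto ex$.

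Suppose that $E$ is a row-finite extension. Its \emph{Wojciech vector} $W_E:G^0\to M$
is given by $W_E(w)=\sum_f[Z(r(f))]$, where $f$ runs through the boundary edges
leaving $w$. We write $N_E(w)$ for the isomorphism class of $X^E_w$, so that
\[
N_E=\sum_{j\geq0}A_G^jW_E .
\]
Such sums can be compared within $M$. Indeed, by compactness, $\sum x_i=\sum y_j$ if
and only if there is a matrix over $M$, with finitely many nonzero entries in each
row and column, whose row sums are the $x_i$ and whose column sums are the $y_j$.

For two extensions $E$ and $F$ we put $J_w:=J(X^E_w\sqcup X^F_w)$ and
$\Gamma_w:=\Gamma(X^E_w\sqcup X^F_w)$. Thus $\Gamma_w=K_0(B_w)$, where $B_w$ is the ideal
of $B$ generated by the vertices which can be reached from $w$ in $E$ or in $F$. The
inclusions $J_{r(e)}\subset J_{s(e)}$ induce homomorphisms
$\Gamma_{r(e)}\to\Gamma_{s(e)}$, through which $A_G$ acts on $\prod_w\Gamma_w$.

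\begin{definition}\label{transfer}
Let $E$ and $F$ be row-finite $H$-extensions of $G$. A \emph{transfer vector} from $F$
to $E$ is an element $k$ of $\prod_{w\in G^0}\Gamma_w$ such that
\begin{enumerate}
\item[(T1)] $W_E-W_F=(I-A_G)k$;
\item[(T2)] $N_E=N_F+k$, in the sense that for each $w$ there are $a,b\in J_w$ with
$k(w)=a-b$ and $N_E(w)+b=N_F(w)+a$.
\end{enumerate}
\end{definition}

Condition (T2) holds at $w$ if and only if there is a near isomorphism
$X^F_w\dashrightarrow X^E_w$ of index $k(w)$.

For general extensions we desingularise as in \cite{DT}. At each $w\in G^0$ which is
an infinite emitter in $E$ or $F$, attach a tail $w=w_0\to w_1\to\cdots$. List the
edges of $G$ leaving $w$ as $e_0,e_1,\dots$, in the same order for $E$ and $F$, and list
the boundary edges leaving $w$ as $f_0,f_1,\dots$; these lists may be finite or empty.
Now move the sources of $e_j$ and $f_j$ to $w_j$. This gives row-finite $H$-extensions
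$\tilde E$ and $\tilde F$ of a graph $\tilde G$. We can identify $X^{\tilde E}_w$ with
$X^E_w$ for $w\in G^0$, and $X^{\tilde E}_{w_j}$ with the set of paths in $X^E_w$ whose
first edge is not one of the $e_i$ or $f_i$ with $i<j$. A \emph{transfer vector} from
$F$ to $E$ is by definition the restriction to $G^0$ of one from $\tilde F$ to $\tilde E$.

\begin{definition}
A \emph{near conjugacy} from $X^F$ to $X^E$ is a family of near isomorphisms
$\theta_w:X^F_w\dashrightarrow X^E_w$ such that, for each $e\in G^1$,
\[
\theta_{s(e)}(ex)=e\,\theta_{r(e)}(x)\quad\text{for all $x$ outside a compact subset
of $X^F_{r(e)}$.}
\]
Its \emph{index} is the vector in $\prod_w\Gamma_w$ formed by the indices of the
$\theta_w$.
\end{definition}

We pass from path spaces to algebras by the pullback argument of \cite[\S3]{T2}. We
write $\equiv$ for equality modulo compact operators.

\begin{proposition}\label{embed}
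Let $\theta$ be a near conjugacy from $X^F$ to $X^E$. Suppose that $\Theta$ is an
isomorphism of $X^F$ onto a clopen subset of $X^E$ which agrees with $\theta_w$ outside
a compact subset of each $X^F_w$. Then there is a $C^*(G)$-embedding of $C^*(F)$ in
$C^*(E)$, and it is surjective if $\Theta$ is.
\end{proposition}

\begin{proof}
The map $\id_{\partial H}\sqcup\,\Theta$ induces an adjointable isometry
$U:\X^F\to\X^E$. For $w\in G^0$, the sets $\Theta(X^F_w)$ and $X^E_w$ differ by a compact
set, so $Up_wU^*\equiv p_w$. For $e\in G^1$ we have $Us_e\equiv s_eUp_{r(e)}$, and hence
$Us_eU^*\equiv s_e$. So the Busby invariants satisfy $\tau_E=\Ad U\circ\tau_F$ and
$\tau_F=\Ad U^*\circ\tau_E$.

View $C^*(E)$ as the algebra of pairs $(R,c)\in\mathcal L(\X^E)\oplus C^*(G)$ such that
$R$ lifts $\tau_E(c)$, and similarly for $F$. Then $\phi(R,c):=(URU^*,c)$ is an
isomorphism of $C^*(F)$ onto the corner determined by the multiplier $(UU^*,1)$. It fixes
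$B$ and satisfies $\pi_E\circ\phi=\pi_F$. The corner is full because it contains $B$ and
maps onto $C^*(G)$.
\end{proof}

\section{A classification for path spaces}\label{paths}

\begin{theorem}\label{realise}
Let $E$ and $F$ be $H$-extensions of $G$. Every transfer vector from $F$ to $E$ is the
index of a near conjugacy from $X^F$ to $X^E$.
\end{theorem}

Each edge of $G$ acts on the path spaces as a finite path in $\tilde G$, so a near
conjugacy for $\tilde F$ and $\tilde E$ restricts to one for $F$ and $E$. We therefore
assume in this section that the extensions are row-finite. We write $X:=X^E$, and
$X_V:=\bigcup_{w\in V}X_w$ for $V\subset G^0$.

The idea is to carry the shift of $X^F$ over to $X$, and then to correct it on compact
sets until it is conjugate to the shift of $X$. A \emph{twisted shift} is a map
$T=\sigma g:X\to X\sqcup\partial H$, where $g$ is an automorphism of $X$ preserving each
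$X_w$. For $e\in G^1$ it has the inverse branch $t_e(y):=g^{-1}(ey)$, and we put
$t_\mu:=t_{\mu_1}\cdots t_{\mu_n}$ for a path $\mu$ in $G$. The \emph{orbit}
$y,Ty,T^2y,\dots$ stops if it reaches $\partial H$, and we then say that $y$
\emph{escapes}. The set $\Omega$ of escaping points is open, and the escape time is
locally constant on $\Omega$.

Each point of $\Omega$ is uniquely of the form $t_\mu g^{-1}(fx)$, where $f$ is a boundary
edge and $x\in\partial H$. Sending this point to $\mu fx$ defines an isomorphism
\begin{equation}\label{iota}
\iota:\Omega\to X\quad\text{with}\quad \iota(\Omega\cap X_w)=X_w\quad\text{and}\quad
\iota(t_ey)=e\,\iota(y),
\end{equation}
which converts escape time to depth.

We call $T$ \emph{tame} if there is a locally constant function
$d:X\sqcup\partial H\to\N$, proper on each $X_w$, such that $d(Ty)<d(y)$ outside a compact
subset of each $X_w$.

\begin{proposition}\label{rewire}
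If $\sigma g$ is a tame twisted shift, then there is a twisted shift $\sigma g'$, with
$g'\doteq g$ on each $X_w$, under which every point escapes.
\end{proposition}

A \emph{move at $u$} replaces $T$ by $T\pi$, where $\pi$ is an automorphism of $X$ which is
the identity outside a compact subset of $X_u$. Moves preserve tameness. A compact open
set $P\subset\Omega$ is \emph{safe} if $T(P)\subset P\cup\partial H$. Every compact open
subset of $\Omega$ lies in a safe set, because the escape time is bounded on it. A move
\emph{avoids} $P$ if $\pi$ is the identity on $P$, and $P$ then remains safe.

We call an $H$-space \emph{stable} if each compact open subset has a copy outside any
given compact set. If $\gamma$ is a loop based at $u$, then $X_u$ is stable, since we can
replace $K$ by $\gamma^nK$. In this case (\ref{iota}) shows that, for every safe set $P$,
\begin{equation}\label{room}
\text{each compact open subset of $X_u$ has a copy in $(\Omega\cap X_u)\setminus P$.}
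\end{equation}

\begin{lemma}\label{greedy}
Let $K$ and $O$ be compact open subsets of $X$ with $[K]\in J(O)$, and let
$t:K\to X\setminus O$ be an injective $H$-map. Then there are a partition of $K$ into
compact open sets $K_1,\dots,K_n$ and an injective $H$-map $f:K\to X$ such that
\[
f(K_i)\subset O\cup\bigcup_{j<i}t(K_j)\quad\text{and}\quad
\big(O\cup t(K)\big)\setminus f(K)\cong O .
\]
\end{lemma}

\begin{proof}
Choose the partition so that $[K_i]\leq[O]$, and put $O_0:=O$. Given $O_{i-1}\cong O$, let
$f$ embed $K_i$ in $O_{i-1}$, and put $O_i:=(O_{i-1}\setminus f(K_i))\sqcup t(K_i)$. Then
$O_i\cong O$, and $O_i$ is the complement of $\bigcup_{j\leq i}f(K_j)$ in
$O\cup\bigcup_{j\leq i}t(K_j)$.
\end{proof}

\begin{lemma}\label{escape}
Let $T$ be a twisted shift, let $P$ be safe, and let $K\subset X_u$ be compact and open.
Then there is a move at $u$ which avoids $P$ and after which every point of $K$ escapes.
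\end{lemma}

\begin{proof}
We may assume that $K\cap P=\emptyset$.

Suppose first that $u$ lies on a loop, and choose a loop $\gamma$ which visits $u$ only
at its ends. Consider the open set of points $y\in(\Omega\cap X_u)\setminus P$ such that
$T^jy\notin X_u\setminus P$ for all $j\geq1$. It meets every tail class which meets $K$: use
(\ref{room}), and then pass to the last visit of the orbit to $X_u\setminus P$. So it contains
a compact open set $O$ with $[K]\in J(O)$. Since $T^{|\gamma|}t_\gamma=\id$, the set
$t_\gamma(K)$ misses both $O$ and $P$. Lemma~\ref{greedy} with $t=t_\gamma$ gives
$f:K\to X_u\setminus P$.

Take a copy $K'$ of $K$ in $X_u$ which misses $K\cup f(K)\cup P$. By interchanging $K$ with
$K'$, and then $K'$ with $f(K)$, we extend $f$ to a move $\pi$ which avoids $P$. For $y\in K_i$,
the $T\pi$-orbit of $y$ follows the $T$-orbit of $f(y)$ until its next visit to
$X_u\setminus P$. Thus it escapes if $f(y)\in O$, and otherwise it reaches some $K_j$ with
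$j<i$. By induction on $i$, all of $K$ escapes.

Now suppose that $u$ lies on no loop. No orbit visits $X_u$ twice, so it suffices to arrange
that $\pi(K)\subset\Omega$. With $\mu$ running through the paths of length $m$ in $G$ which
start at $u$, put
\[
X^m:=\bigsqcup_\mu\mu X_{r(\mu)}\quad\text{and}\quad Y^m:=\bigsqcup_\mu t_\mu(X_{r(\mu)}).
\]
These are the clopen sets of points in $X_u$ which have depth greater than $m$, and which do
not escape within $m$ steps. We have $Y^m\cong X^m\cong\Omega\cap Y^m$, the second
isomorphism coming from (\ref{iota}).

Choose $m$ so that $X^m$ misses $K\cup P$ and $Y^m$ misses $P$. Put $K':=K\cap Y^m$, so that
$K\setminus K'\subset\Omega$, and take copies $R\subset X^m$ and $L\subset\Omega\cap Y^m$ of $K'$.
The set $Q:=K'\cup L\cup R$ misses $P$ and $K\setminus K'$. Put
\[
x:=[K'],\qquad y:=[Q\setminus L],\qquad z:=[Q\setminus K'].
\]
Then $x+y=x+z$, and $x\leq z$ because $R$ misses $K'$. By Lemma~\ref{monoid}(c), $z=y+c$ for
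some $c$. Now $x+y=(x+c)+y$ and $y\leq2x$, so $x=x+c$ by separativity. Hence $L$ contains a
copy $L'$ of $K'$ with $[Q\setminus L']=y+c=[Q\setminus K']$. So there is an automorphism $\pi$
of $Q$ with $\pi(K')=L'$, and this is the required move.
\end{proof}

Each vertex can be used for only finitely many moves, so we also have to prevent orbits
from being trapped over a finite set of vertices. We call $V\subset G^0$ \emph{clean} if
$X_V$ contains no infinite orbit. Moves at vertices outside $V$ keep $V$ clean.

\begin{lemma}\label{clean}
Let $T$ be tame, let $P$ be safe, let $V$ be finite and clean, and let $u\notin V$. Then
there is a move at $u$ which avoids $P$ and after which $V':=V\cup\{u\}$ is clean.
\end{lemma}

\begin{proof}
If $u$ lies on no loop, then $V'$ is already clean, so we suppose that $u$ lies on a loop.
The set $C:=\{y\in X_{V'}:d(Ty)\geq d(y)\}$ is compact and open, and every infinite orbit in
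$X_{V'}$ meets it. For $y\in C$, let $n(y)\geq0$ be the first time at which the orbit of $y$
is outside $X_V$. This function is locally constant, so
\[
Q_0:=\{T^{n(y)}y:y\in C\}\cap(X_u\setminus P)
\]
is compact and open. Infinite orbits miss $P$, so every infinite orbit in $X_{V'}$ meets $Q_0$.

Let $m$ be a bound for $d$ on $T(C)\cup P$. By (\ref{room}) there is a copy $Q_1$ of $Q_0$ in
$(\Omega\cap X_u)\setminus P$. Since $X_u$ is stable and $d$ is proper, there is a copy $Q_2$
of $Q_0$ in $X_u$ on which $d>m$. Put $Q:=Q_0\cup Q_1\cup Q_2\subset X_u\setminus P$.

The orbit of a point of $Q$ must either return to $Q$ or leave $X_{V'}$. Let $R$ be the set of
points of $Q$ which return first, and let $O$ be the set of those which leave first. Both
sets are open, and hence compact. The first return map $\rho:R\to Q$ is an $H$-map. Put
$K:=\rho(R)$.

We claim that every tail class which meets $Q$ meets both $O$ and $Q\setminus K$. Such a
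class contains a point of $Q_1$. This point escapes, so repeated application of $\rho$
takes it to $O$. Next choose a point $y$ of $Q$ in the class for which $d(y)$ is as large as
possible. The class meets $Q_2$, so $d(y)>m$. Suppose that $y=\rho(z)=T^jz$. If
$1\leq i\leq j$ and $d(T^iz)>m$, then $T^{i-1}z\in X_{V'}\setminus C$, and so
$d(T^{i-1}z)>d(T^iz)$. Working back from $i=j$ gives $d(z)>d(y)$, which is a contradiction.
Thus $y\in Q\setminus K$, and the claim is proved.

Since $\rho$ is a local homeomorphism and $K$ is compact and totally disconnected, $\rho$
has a section $t:K\to R$ which is an $H$-map. By the claim, Lemma~\ref{greedy} applies. It
gives $f:K\to Q$ such that $Q\setminus f(K)$ contains a copy of $O$. We have
\[
[Q\setminus f(K)]+[K]=[Q\setminus K]+[K],
\]
and the claim allows us to cancel $[K]$ by separativity. So $f$ extends to an automorphism
$\pi$ of $Q$.

Suppose that $X_{V'}$ contains an infinite $T\pi$-orbit. Since $T\pi=T$ outside $Q$, and
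$Q\supset Q_0$, this orbit visits $Q$ infinitely often. After a visit at $y$ we must have
$\pi(y)\in R$, and the next visit is at $\rho\pi(y)\in K$. If $y\in K_i$, then
$\rho\pi(y)\in K_j$ for some $j<i$. This cannot continue for ever, so $V'$ is clean for $T\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rewire}]
List $G^0$ as $u_1,u_2,\dots$, put $V_n:=\{u_1,\dots,u_n\}$, and choose compact open sets
$L_n$ with union $X$. We start from $T_0=\sigma g$ and $P_0=\emptyset$, and construct tame
twisted shifts $T_n$ for which $V_n$ is clean, together with safe sets
$P_n\supset P_{n-1}\cup L_n$. We obtain $T_n$ from $T_{n-1}$ by finitely many moves at vertices
outside $V_{n-1}$, all avoiding $P_{n-1}$.

Follow the $T_{n-1}$-orbit of each point of $L_n$ to its first point outside $X_{V_{n-1}}$.
Those of the resulting points which lie in $X$ form a compact open set. It is a finite union
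of compact open sets $K\subset X_u$ with $u\notin V_{n-1}$. Apply Lemma~\ref{escape} to these
sets in turn, each time enlarging the safe set to include the one just treated. The map has
not changed on $X_{V_{n-1}}$, so $L_n$ now escapes, and we can choose $P_n$. Finally, apply
Lemma~\ref{clean} at $u_n$, avoiding $P_n$.

If $G^0$ is finite we stop when $V_n=G^0$, since then every point escapes. Otherwise, only
finitely many moves are made at each vertex, so the $T_n$ stabilise on each $X_w$ and define
a twisted shift $\sigma g'$. It agrees with $T_n$ on $P_n$, and $\bigcup_nP_n=X$, so every
point escapes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realise}]
Let $k$ be a transfer vector. By (T2) there are near isomorphisms
$\theta_w:X^F_w\dashrightarrow X_w$ of index $k(w)$. For any family $\eta$ of near isomorphisms
$X^F_w\dashrightarrow X_w$, we define another such family $\Delta\eta$ by
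\[
(\Delta\eta)_{s(e)}(ex):=e\,\eta_{r(e)}(x)\qquad(e\in G^1).
\]
If $\eta$ has index $l$, then $\Delta\eta$ has index $W_E-W_F+A_Gl$. So by (T1) all the
families $\theta^n:=\Delta^n\theta$ have index $k$.

To use Lemma~\ref{indexzero} we need indices which vanish in $\Gamma(X_w)$, and the map
$\Gamma(X_w)\to\Gamma_w$ need not be injective. Write $\eta_w\approx\eta'_w$ if
$\eta_w'\eta_w^{-1}$ has index $0$ in $\Gamma(X_w)$. This is an equivalence relation. If
$\eta_{r(e)}\approx\eta'_{r(e)}$ for every edge $e$ of $G$ leaving $w$, then
$(\Delta\eta)_w\approx(\Delta\eta')_w$.

Choose $n(w)$ so that $\theta_w$ is defined at all points of depth greater than $n(w)$. Let
$n\geq n(w)$, and let $\mu$ be a path of length $n$ in $G$ starting at $w$. Then $\theta_w$
embeds $\mu X^F_{r(\mu)}$ in $X_w$, so $J_{r(\mu)}\subset J(X_w)$. The index of
$\theta^{n+1}_w(\theta^n_w)^{-1}$ in $\Gamma(X_w)$ is the sum over these $\mu$ of the images of
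the indices of $\theta^1_{r(\mu)}\theta_{r(\mu)}^{-1}$, and each of them is already $0$ in
$\Gamma_{r(\mu)}$. Thus $\theta^n_w\approx\theta^{n+1}_w$ for $n\geq n(w)$. Put
$\eta_w:=\theta_w^{n(w)}$. Then $\eta$ has index $k$, and for large $n$ we have
$(\Delta\eta)_w\approx\theta^{n+1}_w\approx\eta_w$.

By Lemma~\ref{indexzero} there is an automorphism $g$ of $X$, preserving each $X_w$, such that
$g\eta_w\doteq(\Delta\eta)_w$. For the twisted shift $T=\sigma g$, this says that for each
$e\in G^1$,
\begin{equation}\label{twisted}
\eta_{s(e)}(ex)=t_e\big(\eta_{r(e)}(x)\big)\quad\text{for $x$ outside a compact set.}
\end{equation}
Let $d(\eta_w(x))$ be the depth of $x$, and let $d=0$ outside the ranges of the $\eta_w$. Then
$d$ is proper on each $X_w$ by row-finiteness, and (\ref{twisted}) shows that $T$ is tame.
Changing $g$ on a compact subset of each $X_w$ does not affect (\ref{twisted}), so by
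Proposition~\ref{rewire} we may assume that $\Omega=X$. Then $\iota$ is an automorphism of each
$X_w$, and (\ref{iota}) and (\ref{twisted}) show that $\iota\eta$ is a near conjugacy of index $k$.
\end{proof}

\section{A classification for arbitrary extensions}\label{general}

\begin{theorem}\label{main}
Let $G$ and $H$ be countable graphs, and let $E$ and $F$ be $H$-extensions of $G$. The
following are equivalent:
\begin{enumerate}
\item there is an $H$-extension $D$ of $G$ such that $C^*(D)$ is $C^*(G)$-embeddable in both
$C^*(E)$ and $C^*(F)$;
\item $C^*(E)$ and $C^*(F)$ are stably $C^*(G)$-isomorphic;
\item there is a transfer vector from $F$ to $E$.
\end{enumerate}
If $F$ is a row-finite extension, then $D$ can be taken row-finite.
\end{theorem}

\begin{proof}
We show in \S\ref{kthy} that each of (1) and (2) implies (3). So assume (3). By
Theorem~\ref{realise} there is a near conjugacy, which we view as a single isomorphism
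$\theta:X^F\setminus b\to X^E\setminus a$. Here $b$ and $a$ meet each $X^F_w$ and $X^E_w$ in
compact open sets.

To prove (2), note that $\ker\pi_E\otimes\K$ is the algebra of compact operators on the module
of $(\partial H\sqcup X^E)\times\N$. The space $Z:=\partial H\times\{1,2,\dots\}$ satisfies
$Z\cong Z\times\N$, and $Z\cong Z\sqcup K$ for every compact open $K\subset\partial H$. Hence
$Z\cong Z\sqcup Y$ for every $H$-space $Y$. Combine an isomorphism
$Z\sqcup(b\times\N)\to Z\sqcup(a\times\N)$ with $\theta\times\id$ and with the identity on
$\partial H\times\{0\}$. The induced unitary intertwines the operators $p_w\otimes e_{ij}$ and
$s_e\otimes e_{ij}$ modulo compact operators, for $w\in G^0$ and $e\in G^1$. The pullback argument
in Proposition~\ref{embed} now gives (2).

To prove (1), we restrict $\theta$ so that each $b\cap X^F_w$ is a finite union of cells. The
\emph{suffixes} of $y\in X^F$ are the points $\sigma^jy$, $j\geq0$, which lie in $X^F$. Let
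$G_\infty$ be the set of $u\in G^0$ for which $\{w\in G^0:w\geq u\}$ is infinite. If
$u\notin G_\infty$, then the suffixes of points of $b$ fill only finitely many cells of $X^F_u$. We
add all these cells to $b$, and restrict $\theta$ again.

Let $Y$ be the set of points of $X^F$ which have a suffix outside $b$. It is a union of cells, it
contains $X^F\setminus b$, and it is closed under prefixing by edges of $G$. Call a cell of $Y$
\emph{minimal} if its image under $\sigma$ does not lie in $Y$. We form $D$ by adding one boundary
edge from $s(\beta)$ to $r(\beta)$ for each path $\beta$ which indexes a minimal cell. (This is an
infinite version of boundary outsplitting followed by simplification, as in \cite{RTW}.)

A minimal cell either has depth $1$ or is mapped into $b$ by $\sigma$, so there are finitely many
at each regular vertex. At a sink of $G$ there are none or infinitely many, according as $F$ has no
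boundary edges there or infinitely many. So $D$ is an $H$-extension, and it is row-finite if $F$ is.
Every cell of $Y$ is obtained in exactly one way by prefixing a path in $G$ to a minimal cell, so we
can identify $X^D$ with $Y$. Applying Proposition~\ref{embed} to the inclusion $Y\subset X^F$ embeds
$C^*(D)$ in $C^*(F)$.

Now $\theta$ is a near conjugacy from $X^D$ to $X^E$, and we have to find room in $X^E$ for $Y\cap b$.
List the compact open subsets of the spaces $X^E_u$, $u\in G_\infty$, as $K_i\subset X^E_{u_i}$, repeating
each one infinitely often. Choose paths $\mu_i$ in $G$ with $r(\mu_i)=u_i$ and with distinct sources,
and put
\[
R:=\bigsqcup_i\mu_iK_i,\qquad c:=(Y\cap b)\cup\theta^{-1}(R).
\]
Both sets are compact and open over each vertex of $G$.

A point of $Y\cap b$ has a suffix $y\notin b$. By our choice of $b$, $y\in X^F_u$ for some $u\in G_\infty$,
and then $\theta(y)\in X^E_u$. Thus every tail class which meets $c$ meets some $K_i$. It follows that
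$c$ is a countable disjoint union of copies of sets $K_i$, and so there is an isomorphism of $c$ onto
the union of a subfamily of the $\mu_iK_i$. Let $\Theta$ be this isomorphism on $c$, and $\theta$ on
$Y\setminus c$. Then $\Theta$ is injective and has clopen range, so Proposition~\ref{embed} embeds
$C^*(D)$ in $C^*(E)$.
\end{proof}

When $G$ has enough loops, the criterion takes the form found in \cite{RTW}, now with coefficients.

\begin{corollary}
Suppose that every vertex of $G$ lies on a loop, and that $E$ and $F$ are row-finite $H$-extensions.
The conditions of Theorem~\ref{main} hold if and only if the vertices of $H$ which can be reached
from $w$ in $E$ and in $F$ generate the same ideal $B_w$ for each $w\in G^0$, and
\[
W_E-W_F\in(A_G-I)\Big(\prod_{w\in G^0}K_0(B_w)\Big).
\]
\end{corollary}

\begin{proof}
The spaces $X^E_w$ and $X^F_w$ are stable. In a stable space $Y$, every element of $J(Y)$ is
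represented outside any given compact set. So near isomorphic stable spaces have the same order
ideal, and stable spaces with the same order ideal are isomorphic by a back-and-forth argument.
Adding a compact space with class in $J(Y)$ affects neither stability nor $J(Y)$. Hence (T2) is
equivalent to $J(X^E_w)=J(X^F_w)$ for all $w$, whatever $k$ may be.
\end{proof}

\begin{example}
The groups $K_0(B_w)$ cannot be replaced by $K_0(B)$. Let $G$ have one vertex $w$ and one edge, and
let $H$ consist of a loop of length one with an exit to a sink $v$. Form $E$ and $F$ by adding one
and two edges from $w$ to $v$. Then $N_E=N_F$, and $W_E=W_F=0$ in $K_0(B)$. But $A_G-I=0$ and
$W_E\neq W_F$ in $K_0(B_w)=\Z$, so the extensions are inequivalent.
\end{example}

To detect isomorphism, we add to $G$ a new source $z$ which emits one edge to each vertex of $G$.
Then $E$ and $F$ give $H$-extensions $E^+$ and $F^+$ of the enlarged graph, and $X^{E^+}_z\cong X^E$.

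\begin{proposition}\label{iso}
The algebras $C^*(E)$ and $C^*(F)$ are $C^*(G)$-isomorphic if and only if $J(X^E)=J(X^F)$ and there
is a transfer vector $k$ from $F^+$ to $E^+$ with $k(z)=0$.
\end{proposition}

\begin{proof}
Necessity is proved in \S\ref{kthy}. Given $k$, take a near conjugacy $\theta$ of index $k$. By
Lemma~\ref{indexzero}, $\theta_z\doteq\Theta$ for an isomorphism $\Theta:X^F\to X^E$. The relation for
the edge from $z$ to $w$ says that $\Theta$ agrees with $\theta_w$ outside a compact subset of $X^F_w$,
so Proposition~\ref{embed} applies.
\end{proof}

\section{A classification for sink extensions}\label{sinks}

Now let $H$ be a countable set $S$ of vertices with no edges. An $H$-space is then a countable set
coloured by $S$, we have $M=\bigoplus_S\N$, and every $\Gamma_w$ is a subgroup of $\bigoplus_S\Z$. For
row-finite extensions, the transfer vectors are exactly the matrices $k$ described in the
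introduction, where $\infty+n=\infty$. So the theorem stated there is a case of Theorem~\ref{main}.
For sinks we can also tell which algebra embeds in which. We write
$\lambda_E(v):=\{w\in G^0:w\geq v\text{ in }E\}$ for $v\in S$.

\begin{theorem}\label{sinkthm}
Let $E$ and $F$ be $S$-extensions of a countable graph $G$.
\begin{enumerate}
\item $C^*(F)$ is $C^*(G)$-embeddable in $C^*(E)$ if and only if there is a transfer vector $k$ from
$F$ to $E$ such that, whenever $\lambda_E(v)$ is finite, $\lambda_F(v)$ is finite and
$\sum_wk(w,v)\geq0$.
\item $C^*(F)$ is $C^*(G)$-isomorphic to $C^*(E)$ if and only if there is a transfer vector $k$ such
that, whenever one of $\lambda_E(v)$ and $\lambda_F(v)$ is finite, both are finite and
$\sum_wk(w,v)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is proved in \S\ref{kthy}. Given $k$, take a near conjugacy
$\theta_w:X^F_w\setminus b_w\to X^E_w\setminus a_w$ of index $k$. List $S$ as $v_1,v_2,\dots$ and $G^0$
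as $u_1,u_2,\dots$. Restrict $\theta_{u_j}$ so that, for each $i\leq j$, the finite set $a_{u_j}$ has a
point of colour $v_i$ if $X^E_{u_j}$ has one, and likewise for $b_{u_j}$ and $X^F_{u_j}$.

Let $a(v)$ and $b(v)$ be the numbers of points of colour $v$ in $\bigcup_wa_w$ and $\bigcup_wb_w$. Then
$a(v)$ is finite exactly when $\lambda_E(v)$ is, and $b(v)$ is finite exactly when $\lambda_F(v)$ is.
When both are finite, $a(v)-b(v)=\sum_wk(w,v)$. So $b(v)\leq a(v)$ for all $v$ in case (1), with
equality in case (2). Thus $\theta$ extends to a colour-preserving injection, or bijection, from $X^F$
to $X^E$, and Proposition~\ref{embed} applies.
\end{proof}

The $n$-sink extensions of \cite[Definition~1.1]{RTW} may have finitely many extra vertices between
$G$ and the sinks, and the added sinks may not be isolated. We spell out the answer in that setting.
For an added sink $v$, let $C_E(v)$ be the set of $w\in G^0$ with $N_E(w,v)=\infty$. For $w\in C_E(v)$,
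let $\widehat W_E(w,v)$ be the number of paths from $w$ to $v$ whose first edge leaves $C_E(v)$.

\begin{corollary}\label{nsink}
Let $E$ and $F$ be $n$-sink extensions of a row-finite graph $G$, with their added sinks identified.
There is an $n$-sink extension $D$ such that $C^*(D)$ is $C^*(G)$-embeddable in both $C^*(E)$ and
$C^*(F)$ if and only if, for each added sink $v$, the sets $C_E(v)$ and $C_F(v)$ are the same set $C$
and
\[
\widehat W_E(\cdot,v)-\widehat W_F(\cdot,v)\in(A_C-I)\Big(\prod_C\Z\Big),
\]
where $A_C$ is the $C\times C$ corner of $A_G$.
\end{corollary}

\begin{proof}
The simplifications $SE$ and $SF$ have the same path counts as $E$ and $F$, and their algebras
$C^*(G)$-embed in $C^*(E)$ and $C^*(F)$ \cite[Proposition~1.5]{RTW}. Since there are finitely many
sinks, the columns of a transfer vector from $SF$ to $SE$ can be chosen independently. In column $v$,
(T2) says that $C_E(v)=C_F(v)=C$ and that $k=N_E-N_F$ outside $C$. Then (T1) is automatic on the
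hereditary set $G^0\setminus C$, and on $C$ it reads $\widehat W_E-\widehat W_F=(I-A_C)k|_C$. So the
stated condition is equivalent to the existence of a transfer vector $k$, and it is necessary by
Remark~\ref{nonsimple} below.

Given $k$, form $D$ by attaching $v$ as in $SF$ if the condition of Theorem~\ref{sinkthm}(1) holds at
$v$, and as in $SE$ otherwise. In the second case the condition holds for $-k$ with $E$ and $F$
interchanged. So Theorem~\ref{sinkthm}(1) embeds $C^*(D)$ in both $C^*(SE)$ and $C^*(SF)$, and no
added sink of $D$ is isolated.
\end{proof}

For $n=1$ and $G$ satisfying Condition~(K), this is Tomforde's criterion \cite[Theorem~5.16]{T2}. The
corollary does not extend to infinitely many sinks.

\begin{example}\label{infex}
Let $G^0=\N$, and let each vertex $n$ emit two edges to itself, two edges to $n+1$, and three further
edges to $0$. Then $G$ is transitive, and
\[
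\big((A_G-I)k\big)(n)=k(n)+2k(n+1)+3k(0).
\]
This map is injective on $\prod_\N\Z$. Indeed, if $k$ is in the kernel, then $l(n):=k(n)+k(0)$ satisfies
$l(n)=-2l(n+1)$, which forces $l=0$ and hence $k=0$.

Add sinks $v_0,v_1,\dots$, with one edge from $m$ to $v_m$ in $E$ and three in $F$. All the path counts
are infinite. The unique solution of (T1) in column $v_m$ is
\[
k(n,v_m)=\begin{cases}2(-2)^{m-n}-(-2)^m&\text{if $n\leq m$,}\\ -(-2)^m&\text{if $n>m$.}\end{cases}
\]
If we keep only finitely many of the sinks, then the two algebras are $C^*(G)$-isomorphic by
Theorem~\ref{sinkthm}(2). But $k(0,v_m)\neq0$ for every $m$, so there is no transfer vector from $F$ to
$E$. Thus $C^*(E)$ and $C^*(F)$ are not even stably $C^*(G)$-isomorphic.
\end{example}

\section{$K$-theory and the necessity of the conditions}\label{kthy}

We recover transfer vectors as Fredholm indices, following the idea behind the calculations of $\Ext$
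in \cite{CK,T1}. We use the index $\Ind\in K_0(I)$ of an adjointable operator between Hilbert
$I$-modules which is invertible modulo compact operators. It is invariant under compact perturbations,
it is additive for direct sums and composites, and for a partial isometry it is the class of the kernel
minus that of the cokernel \cite[3.4, 3.11 and 3.13]{Ex}.

An \emph{intertwiner} from $F$ to $E$ is a family of adjointable operators $U_w:p_w\X^F\to p_w\X^E$,
$w\in G^0$, which are unitary modulo compact operators and satisfy $U_{s(e)}s_e\equiv s_eU_{r(e)}$ for
$e\in G^1$. Adjoints and composites of intertwiners are intertwiners.

\begin{proposition}\label{index}
Let $(U_w)$ be an intertwiner from $F$ to $E$, and regard $U_w$ as an operator between Hilbert
$B_w$-modules. Then $k(w):=-\Ind U_w\in\Gamma_w$ defines a transfer vector from $F$ to $E$.
\end{proposition}

The proof needs a standard interlacing argument.

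\begin{lemma}\label{modules}
If $Y$ and $Y'$ are $H$-spaces with $\X(Y)\cong\X(Y')$, then $Y\cong Y'$.
\end{lemma}

\begin{proof}
Identify the two modules. Exhausting $Y$ and $Y'$ by compact open sets gives increasing approximate
identities of projections $(p_n)$ and $(q_n)$ for the compact operators, with $p_0=q_0=0$. After passing
to subsequences, $\|(1-q_n)p_n\|$ and $\|(1-p_{n+1})q_n\|$ are as small as we please. Then $q_n$ is close
to $p_n+(p_{n+1}-p_n)q_n(p_{n+1}-p_n)$, and functional calculus gives projections $q_n'$ with $q'_0=0$,
$p_n\leq q_n'\leq p_{n+1}$ and $\|q_n'-q_n\|<1/2$. The projections $q_{n+1}'-q_n'$ and $q_{n+1}-q_n$ are at
distance less than $1$, and so are equivalent. With $x_n:=[q_n'-p_n]$ and $y_n:=[p_{n+1}-q_n']$, we have
\[
[p_{n+1}-p_n]=x_n+y_n,\qquad [q_{n+1}-q_n]=y_n+x_{n+1},\qquad x_0=0.
\]
By Lemma~\ref{monoid}(a) these are equations in $M$, so both $Y$ and $Y'$ have class $\sum_n(x_n+y_n)$.
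\end{proof}

\begin{proof}[Proof of Proposition~\ref{index}]
We first reduce to row-finite extensions. The module of $X^{\tilde E}_{w_j}$ is the range of
$p_w-\sum_{i<j}s_{e_i}s_{e_i}^*-\sum_{i<j}s_{f_i}s_{f_i}^*$. The last sum is compact, and
$U_ws_{e_i}s_{e_i}^*U_w^*\equiv s_{e_i}s_{e_i}^*$. So compressing $U_w$ by these projections extends $(U_w)$
to an intertwiner from $\tilde F$ to $\tilde E$. We may therefore assume that $E$ and $F$ are row-finite
extensions.

Fix $w$. Choose a compact open set $b\subset X^F_w$ so large that the restriction $R$ of $U_w$ to
$\X(X^F_w\setminus b)$ satisfies $\|R^*R-1\|<1$. Then $R':=R(R^*R)^{-1/2}$ is an isometry with $R'\equiv R$.
The projection $1-R'R'^*$ is compact, so its range is isomorphic to $\X(a)$ for some compact $H$-space $a$
with $[a]\in\mathcal V(B_w)=J_w$. Thus $k(w)=[a]-[b]$ and $\X(X^E_w\sqcup b)\cong\X(X^F_w\sqcup a)$.
Lemma~\ref{modules} now gives (T2).

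For (T1), let $e$ run through the edges of $G$ leaving $w$. The row $(s_e)$ is an isometry
$S^E:\bigoplus_ep_{r(e)}\X^E\to p_w\X^E$ whose cokernel has class $W_E(w)$, and
$U_wS^F\equiv S^E\big(\bigoplus_eU_{r(e)}\big)$. Taking indices in $K_0(B_w)$ gives
$k(w)+W_F(w)=W_E(w)+(A_Gk)(w)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Let $\phi$ be a $C^*(G)$-embedding of $C^*(F)$ onto $qC^*(E)q$. Since $\phi$ fixes $B$, it restricts to an
isometric module map $U$ of $\X^F$ onto $q\X^E$. This map is adjointable, and $UcU^*=\phi(c)$ as operators
on $\X^E$. Since $\pi_E\circ\phi=\pi_F$, we have
\begin{equation}\label{almost}
Up_wU^*\equiv p_w\quad\text{and}\quad Us_eU^*\equiv s_e\qquad(w\in G^0,\ e\in G^1).
\end{equation}
Hence $U_w:=p_wUp_w$ is an intertwiner. If (1) holds, we obtain intertwiners from $D$ to $E$ and from $D$
to $F$, and so one from $F$ to $E$.

In the same way, a stable $C^*(G)$-isomorphism restricts to a unitary $U$ from
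$\overline{(C^*(F)\otimes\K)(B\otimes e_{00})}\cong\X^F\otimes\ell^2$ onto $\X^E\otimes\ell^2$, and the
operators $(p_w\otimes e_{00})U(p_w\otimes e_{00})$ form an intertwiner. In both cases
Proposition~\ref{index} gives (3).
\end{proof}

\begin{remark}\label{nonsimple}
This construction of an intertwiner uses only that $B$ is a full corner in $\ker\pi_E$ and $\ker\pi_F$. So
it applies to the $n$-sink extensions of \cite{RTW}, with $B$ the span of the projections at the added
sinks. The modules $p_w\X^E$ for $w\in G^0$, and the operators $s_e$ for $e\in G^1$, are unchanged when $E$
is replaced by its simplification. We therefore obtain a transfer vector between the simplifications, as
needed in Corollary~\ref{nsink}.
\end{remark}

\begin{proof}[Proof of necessity in Proposition~\ref{iso}]
If $\phi$ is a $C^*(G)$-isomorphism, then $U$ is unitary and fixes the summand $B$. So it restricts to a
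unitary $U_z:\X(X^F)\to\X(X^E)$, and $J(X^F)=J(X^E)$ by Lemma~\ref{modules}. By (\ref{almost}) we have
$U_zp_w\equiv U_w$, so $U_z$ extends $(U_w)$ to an intertwiner from $F^+$ to $E^+$. The associated transfer
vector satisfies $k(z)=-\Ind U_z=0$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{sinkthm}]
Let $U$ and $k$ come from a $C^*(G)$-embedding as above. Fix $v\in S$, and restrict all operators to the
Hilbert spaces $\X^Fp_v$ and $\X^Ep_v$. Suppose that $\lambda_E(v)$ is finite, and put
$p:=\sum_{w\in\lambda_E(v)}p_w$. Then $1-p$ has rank one on $\X^Ep_v$, so by (\ref{almost}) it has finite
rank on $\X^Fp_v$. Hence $\lambda_F(v)$ is finite. Now $U$ is a compact perturbation of the finite direct sum
$1\oplus\bigoplus_wU_w$, and therefore
\[
\sum_wk(w,v)=\dim\ker\big(U^*|_{\X^Ep_v}\big)\geq0 .
\]
This proves (1). For an isomorphism the dimension is $0$, and we can also apply the argument to $U^*$,
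which gives (2).
\end{proof}

\end{document}
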